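# Online and stable lower bounds for random discrepancy from one union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik, Kızıldağ, Perkins and Xu proved lower bounds against online and stable algorithms for random discrepancy and the symmetric binary perceptron, together with a multi overlap gap property (m-OGP). We give short, self-contained proofs of all these results at full strength. Both algorithmic bounds follow from one conditional union bound, and neither uses the m-OGP. We need no Ramsey theory, Berry–Esseen theorem or Gaussian comparison inequality. The same estimates prove the m-OGP that those authors conjectured for Rademacher and Bernoulli($p$) matrices, for fixed $p$.

## 1. Statements

Let $A$ be an $M\times n$ matrix with i.i.d. entries, and let $K>0$. A vector $x\in\{\pm1\}^n$ *solves* $A$ if $\|Ax\|_\infty\le K$. An algorithm outputs $\sigma(A,\omega)\in\{\pm1\}^n$, where $\omega$ is an independent random seed. It *succeeds* if its output solves $A$.

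The main results of [1], in its arXiv numbering, are Theorems 2.3–2.5 (online algorithms), Theorem 3.4 (stable algorithms) and Theorem 3.2 (m-OGP). We state them below in slightly stronger forms.

### Online algorithms

An algorithm is *online* if, for each $t$, the sign $\sigma_t$ depends only on $\omega$ and the first $t$ columns of $A$.

**Theorem 1.** *The following hold for every online algorithm.*

*(a) Let the entries be standard Gaussian. Fix $0<\kappa\le 1/2$ and $\alpha\ge4\kappa^2$, and put $M=\lfloor\alpha n\rfloor$ and $K=\kappa\sqrt n$. For all large $n$, the success probability is less than $e^{-\alpha n/5}$.*

*(b) Let $n\ge M$, and let the entries have variance $v>0$ and lie in an interval of length $b$. The success probability is at most*
$$\left(\frac{2(K+b)}{\sqrt{vM}}\right)^M .$$
*In particular, it is less than $e^{-M/2}$ if $K=\sqrt{vM}/24$ and $vM\ge16b^2$.*

Part (a) is Theorem 2.3 of [1]. The exponent there must also depend on the fixed parameters, since a constant output succeeds with probability $\mathbb P(|N(0,1)|\le\kappa)^M$.

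Part (b) gives Theorem 2.4 of [1] (Rademacher entries) for all $M\ge64$. It gives Theorem 2.5 (Bernoulli($p$) entries) whenever $p(1-p)M\ge16$, where $p$ may depend on $M$ and $n$.

### Stable algorithms

For the next two theorems, fix $K,C>0$ and let $M\to\infty$ with
$$M\le n\le CM\log_2M .$$
This covers the regime $n=\Theta(M\log M)$ of [1]. Let $h$ be the binary entropy function. We use the parameters chosen in [1]: $\delta\in(0,1/2)$ is defined by $h(\delta)=\min\{1/(4C),1/2\}$, and
$$\beta=1-\delta,\qquad m=\max\{2,\lceil16C\rceil\},\qquad \eta=\frac{\delta}{2m}.$$

Let $A,G$ be independent standard Gaussian matrices, and put $A'=\rho A+\sqrt{1-\rho^2}\,G$. An algorithm is *$(K,\rho,p_f,p_{\rm st},f,L)$-stable* if it succeeds with probability at least $1-p_f$ and
$$\mathbb P\Big(d_H\big(\sigma(A,\omega),\sigma(A',\omega)\big)\le f+L\|A-A'\|_F\Big)\ge1-p_{\rm st}.$$
Here $d_H$ is Hamming distance and $f,L\ge0$.

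**Theorem 2.** *Fix $\rho\in[0,1)$. If an algorithm is $(K,\rho,p_f,p_{\rm st},f,L)$-stable and*
$$f+2L\sqrt{(1-\rho)Mn}\le\delta n,\tag{1}$$
*then $p_f+p_{\rm st}\ge1-o(1)$.*

This contains Theorem 3.4 of [1]. That theorem fixes $\mathcal L>0$, sets $Q=\lceil4800\mathcal L\pi/\eta^2\rceil$ (ceilings are suppressed in [1]), and excludes the parameters
$$\rho=\cos\frac{\pi}{2Q},\quad f=\frac{\eta^2n}{1600},\quad L=\mathcal L\sqrt{\frac nM},\quad p_f=\frac1{9(Q+1)T},\quad p_{\rm st}=\frac1{9Q(T+1)},$$
where $T=2^{2^{4mQ\log_2Q}}$. Since $1-\cos\theta\le\theta^2$, the left side of (1) is at most
$$\frac{\eta^2n}{1600}+\frac{\mathcal L\pi n}{Q}\le\frac{\eta^2n}{1200}\le\delta n .$$
Also $p_f+p_{\rm st}\le2/9$, so Theorem 2 excludes these parameters.

### The overlap gap

Call a tuple $(x_1,\dots,x_m)$ of sign vectors *admissible* if $\beta-\eta\le\langle x_i,x_j\rangle/n\le\beta$ for all $i\ne j$.

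**Theorem 3.** *For all large $M$, each of the following events has probability at most $2^{-n}$.*

*(a) Let $A_0,\dots,A_m$ be independent standard Gaussian matrices, and fix $\mathcal I\subset[0,\pi/2]$ with $|\mathcal I|\le2^{n/m}$. The event is that there are an admissible tuple and $\tau_1,\dots,\tau_m\in\mathcal I$ such that each $x_i$ solves $A_0\cos\tau_i+A_i\sin\tau_i$.*

*(b) Let the entries of $A$ have a fixed bounded law of positive variance. The event is that some admissible tuple consists of solutions of $A$.*

Part (a) is Theorem 3.2 of [1]. Part (b) proves Conjecture 1.5 of [1], read as a statement about a single instance with $p$ fixed. It is a by-product and is not used elsewhere.

## 2. Previous work and what is new

The original proofs in [1] go as follows.

- The online bounds resample a final block of columns many times, bound the expected number of tuples of solutions, and apply Jensen's inequality. Binary entries also require the Berry–Esseen theorem.
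- The m-OGP uses a first moment bound, Šidák's comparison inequality and the Hoffman–Wielandt inequality.
- The stable bound combines the m-OGP with the interpolation and Ramsey argument of [2].

The simplest later online argument that we know conditions on a prefix and takes a union bound over the last block of signs. Wengiel [3, Theorem 4] uses a block argument to obtain the bound $0.767^M$ for Gaussian entries at $K=\sqrt M/2$. That paper also treats centred laws with bounded third moments, and fixed laws beyond a law-dependent threshold. Kızıldağ and Li [4] condition on a prefix for matrix discrepancy. The exact online constant in the proportional regime is now known through stochastic control [5, 6].

For number partitioning ($M=1$), Mallarapu and Sellke [7, Lemma 2.4] condition on one instance and take a union bound over a Hamming ball. Our Lemma 4 is the common form of their argument and the block argument.

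What is new here is the following.

1. **Stable algorithms.** Applying the idea of [7] to all rows at once proves Theorem 2 in one paragraph, from two instances. The m-OGP, the interpolation and Ramsey theory all disappear. The conclusion is also stronger: it excludes every constant $p_f+p_{\rm st}<1$, where [1] needs both terms doubly exponentially small in $Q$.
2. **Online algorithms with binary entries.** One covariance computation (Lemma 5) replaces normal approximation. It covers all bounded laws, centred or not, and gives explicit thresholds.
3. **The m-OGP.** A one-line variance bound replaces the Šidák and Hoffman–Wielandt inequalities. Lemma 5 then gives the binary case, for which we know no earlier proof.

For Theorem 1(a) taken alone, our proof is the known block argument, and we claim no further simplification of that case.

## 3. Two lemmas

**Lemma 4 (list bound).** *Let $W$ be a random $M\times n$ matrix with independent rows $W_i$. Suppose that*
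$$\mathbb P\big(|a+\langle W_i,x\rangle|\le K\big)\le q\qquad\text{for all } i,\ a\in\mathbb R,\ x\in\{\pm1\}^n .$$
*Let $U$ be a random matrix and $\Lambda$ a random set of at most $N$ sign vectors, with $(U,\Lambda)$ independent of $W$. Then $\Lambda$ contains a solution of $U+W$ with probability at most $Nq^M$.*

*Proof.* Condition on $(U,\Lambda)$. Each $x\in\Lambda$ must satisfy $M$ independent constraints, each of probability at most $q$. Sum over $x\in\Lambda$. ∎

If $Y$ is Gaussian with any mean and variance $V>0$, bounding its density gives
$$\mathbb P(|Y|\le K)\le\frac{2K}{\sqrt{2\pi V}}.\tag{2}$$

The next lemma is the analogue for bounded summands. Bounds of this order are classical. The clipped test function in the proof comes from the concentration inequality approach to Stein's method [8, Chapter 3].

**Lemma 5.** *Let $Y=a+\xi_1+\dots+\xi_k$, where $a\in\mathbb R$ and the $\xi_j$ are independent, each lying in an interval of length $b$. If $V=\operatorname{Var}Y>0$, then*
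$$\mathbb P(|Y|\le K)\le\frac{K+b}{\sqrt V}.$$

*Proof.* Absorbing the means into $a$, assume $\mathbb E\xi_j=0$. Let $\psi(y)$ be the point of $[-K-b,K+b]$ nearest to $y$. Write $\mathbb E_j$ and $\mathbb P_j$ for integration over $\xi_j$ with the other summands fixed. We claim that
$$\mathbb E_j[\xi_j\psi(Y)]\ge\operatorname{Var}(\xi_j)\,\mathbb P_j(|Y|\le K).$$

The left side equals $\mathbb E_j[\xi_j(\psi(Y)-\psi(Y-\xi_j))]$, which is nonnegative because $\psi$ is nondecreasing. This settles the case $\mathbb P_j(|Y|\le K)=0$. Otherwise some value of $\xi_j$ gives $|Y|\le K$, so every value gives $|Y|\le K+b$. Then $\psi(Y)=Y$, and the left side equals $\operatorname{Var}(\xi_j)$.

Taking expectations in the claim and summing over $j$ gives
$$V\,\mathbb P(|Y|\le K)\le\mathbb E[(Y-a)\psi(Y)]\le(K+b)\,\mathbb E|Y-a|\le(K+b)\sqrt V.\qquad∎$$

## 4. Online algorithms: proof of Theorem 1

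Let $1\le k\le n$. Write $A=U+W$, where $U$ keeps the first $n-k$ columns and $W$ keeps the last $k$, with zeros elsewhere. Let $\Lambda$ consist of the $2^k$ sign vectors that agree with the output in the first $n-k$ coordinates.

The output lies in $\Lambda$. Because the algorithm is online, $(U,\Lambda)$ is independent of $W$. Lemma 4 therefore bounds the success probability by $2^kq^M$.

**(a)** Take $k=\lfloor4\kappa^2n\rfloor\le\min\{n,M\}$. By (2), we may take $q=2\kappa\sqrt n/\sqrt{2\pi k}$, which tends to $1/\sqrt{2\pi}<0.4$. Since $0.8<e^{-1/5}$, for large $n$ we get
$$2^kq^M\le0.8^M<e^{-\alpha n/5}.$$

**(b)** Take $k=M$. Multiplying an entry by a fixed sign changes neither its variance nor the length of its range. So Lemma 5 allows $q=(K+b)/\sqrt{vM}$, and the success probability is at most $(2q)^M$. If $K=\sqrt{vM}/24$ and $vM\ge16b^2$, then
$$2q\le\frac1{12}+\frac12<e^{-1/2}.\qquad∎$$

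## 5. Stable algorithms: proof of Theorem 2

We first record an estimate used here and in Section 6. A Hamming ball of radius $\delta n$ has $N\le2^{h(\delta)n}\le2^{n/(4C)}$ points. For any constant $D>0$ and all large $M$, we have $D/\sqrt n\le M^{-7/16}$, because $n\ge M$. Since $M\log_2M\ge n/C$, it follows that
$$N\left(\frac D{\sqrt n}\right)^M\le2^{n/(4C)-7n/(16C)}=2^{-3n/(16C)}.\tag{3}$$

Let $\Lambda$ be the ball of radius $\delta n$ about $\sigma(A,\omega)$. Apply Lemma 4 with $U=\rho A$ and $W=\sqrt{1-\rho^2}\,G$. By (2), we may take $q=2K/\sqrt{2\pi(1-\rho^2)n}$. So by (3), $\Lambda$ contains a solution of $A'$ with probability $o(1)$.

On the other hand, the entries of $A-A'$ are i.i.d. $N(0,2(1-\rho))$. By Chebyshev's inequality, $\|A-A'\|_F^2\le4(1-\rho)Mn$ except with probability at most $2/(Mn)$. The matrix $A'$ has the same law as $A$. Hence, by stability and (1), the vector $\sigma(A',\omega)$ lies in $\Lambda$ and solves $A'$ with probability at least $1-p_f-p_{\rm st}-2/(Mn)$.

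Comparing the two bounds gives $p_f+p_{\rm st}\ge1-o(1)$. ∎

## 6. The overlap gap: proof of Theorem 3

The Gram matrix of an admissible tuple is $n(\delta I+\beta\mathbf 1\mathbf 1^{\mathsf T}-E)$, where $E$ has entries in $[0,\eta]$. Since $\|E\|_{\rm op}\le m\eta=\delta/2$,
$$\Big\|\sum_i z_ix_i\Big\|_2^2\ge\frac{\delta n}2\|z\|_2^2\qquad\text{for all }z\in\mathbb R^m.\tag{4}$$

Fix an admissible tuple and a row index. In case (a), also fix the angles $\tau_i$. Let $Z_i$ be the inner product of $x_i$ with that row of the matrix it is required to solve, and let $Z=(Z_1,\dots,Z_m)$. It suffices to show that
$$\mathbb P(\|Z\|_\infty\le K)\le(D/\sqrt n)^m\tag{5}$$
for a constant $D$ that does not depend on $M$, $n$, the tuple or the angles.

Indeed, every $x_i$ is within Hamming distance $(\delta+\eta)n/2\le\delta n$ of $x_1$, so there are at most $2^nN^m$ admissible tuples. There are at most $2^n$ choices of angles, and different rows are independent. By (3), (5) and $m\ge16C$, the event in the theorem has probability at most
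$$2^{2n}\Big(N(D/\sqrt n)^M\Big)^m\le2^{2n-3mn/(16C)}\le2^{-n}.$$

**Proof of (5) in case (a).** The vector $Z$ is Gaussian. By (4),
$$\operatorname{Var}\langle z,Z\rangle=\Big\|\sum_i z_i\cos(\tau_i)\,x_i\Big\|_2^2+n\sum_i z_i^2\sin^2\tau_i\ge\frac{\delta n}2\|z\|_2^2 .$$
So every eigenvalue of its covariance is at least $\delta n/2$, and its density is at most $(\pi\delta n)^{-m/2}$. This gives (5) with $D=2K/\sqrt{\pi\delta}$.

**Proof of (5) in case (b).** Let the entries have variance $v$ and lie in an interval of length $b$. Give column $j$ the *pattern* $u_j=(x_1(j),\dots,x_m(j))\in\{\pm1\}^m$. Call a pattern *frequent* if it occurs in at least $wn$ columns, where $w=\delta/(4m2^m)$.

The frequent patterns span $\mathbb R^m$. Otherwise, a unit vector $z$ orthogonal to all of them would satisfy
$$\Big\|\sum_i z_ix_i\Big\|_2^2=\sum_j\langle z,u_j\rangle^2\le2^m\cdot wn\cdot m=\frac{\delta n}4,$$
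contradicting (4).

Let $B$ be an invertible $m\times m$ matrix whose columns are frequent patterns. Let $Y_\ell$ be the sum of the row's entries over the columns having the $\ell$-th of these patterns. Condition on all other entries of the row. Then $Z=B(Y+a)$ for a fixed $a\in\mathbb R^m$, and $Y_1,\dots,Y_m$ are independent with variances at least $vwn$.

Since $B$ has entries $\pm1$ and $|\det B|\ge1$, Cramer's rule bounds the entries of $B^{-1}$ by $(m-1)!$ in absolute value. So $\|Z\|_\infty\le K$ forces $|Y_\ell+a_\ell|\le m!\,K$ for every $\ell$. Lemma 5 now gives (5) with $D=(m!\,K+b)/\sqrt{vw}$. ∎
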